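# Random Sequential Adsorption with Correlated Defects: Exact Fluctuation Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated defects can destroy the universal scaling $\sigma\sim L^{-1/\nu}$, $\nu=2/D$, of the fluctuations of the jamming coverage in random sequential adsorption (RSA). The anomalous exponents have so far been estimated by simulation, and here they are derived. For $k$-mers on a line with independent gaps between defects, we determine $\sigma$ up to constants for an arbitrary gap distribution, which gives a necessary and sufficient condition for universality. For power-law gaps we obtain the exponent, the anomalous amplitudes and the limit laws. For a fixed number of defects placed on a $D$-dimensional Gaussian landscape with correlations $r^{-\gamma}$, we prove that $1/\nu=\min(\gamma,D/2)$ at all defect densities outside a discrete set. For $\gamma<D/2$ the limit law is neither Gaussian nor Lévy stable.

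## I. Introduction

RSA is the basic model of irreversible deposition, with applications ranging from colloids to proteins [1,2]. Particles arrive at random positions and stick unless they overlap earlier ones, until the substrate is jammed. The mean jamming coverage depends on the particles and on the lattice. Its standard deviation, in contrast, scales as $\sigma\sim L^{-1/\nu}$ with $\nu=2/D$ on clean substrates of linear size $L$ and dimension $D$ [3].

Independent defects change the mean coverage, which is known exactly on the line [4], but they do not change $\nu$. Correlated defects behave differently. Kundu and Mandal [5] simulated dimers on a square lattice, with a prescribed number of defects at the lowest points of a Gaussian landscape whose correlations decay as $r^{-\gamma}$. They fitted $\sigma$ by a power law plus a constant offset. The fitted exponent varied with $\gamma$ and with the defect density, the offset vanished only for $\gamma\gtrsim1$, and the coverage was non-Gaussian for strong correlations. They left the origin of these effects open.

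To explain them, Palacios, Macêdo, Kundu and Gomes [6] placed defects on a line by a one-sided random walk. Assuming that the coverage fluctuates like the defect density, they obtained $\nu=2$ from the central limit theorem (CLT). For steps distributed as $r^{-\alpha}$ they found $\nu\ne2$ numerically. They concluded that Lévy fluctuations with $\nu\neq2$ occur whenever the hypotheses of the CLT fail. We know of no formula for $\nu$ in either model, and recent work [7] still refers to the simulations.

In this work we treat both models without that assumption. For the model of Ref. [6] we find the order of $\sigma$ for an arbitrary step distribution (Result 1), and its anomalous asymptotics for the power law (Result 2). The CLT hypotheses turn out to be sufficient for $\nu=2$ but not necessary. For the model of Ref. [5] we find the exponent, amplitude and limit law in every dimension (Result 3). There the defect density does not fluctuate at all, and universality is broken by a different mechanism.

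On the line we build on renewal theory [8–11]. In $D$ dimensions we use the chaos expansion of strongly correlated fields [12], which McAuley and Muirhead [13] extended to nonlocal functionals, and the classical linearization of sample quantiles [14].

## II. Theoretical Framework

Fix $k\ge2$. The lattice has $V=L^D$ sites, of which $N$ are defects and $M$ are covered by straight $k$-mers at jamming, so that $\sigma^2=\operatorname{Var}M/V^2$. With $F=E[M\mid\text{defects}]$,

$$\operatorname{Var}M=E\operatorname{Var}(M\mid\text{defects})+\operatorname{Var}F. \tag{1}$$

We call the first term the deposition noise. Below, $\|\cdot\|$ is the root mean square, and $c,C$ are positive constants independent of $L$. From now on $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants.

### A. One fragment

On a line, the defects cut the substrate into fragments that fill independently. For an empty segment of $n$ sites, let $a_n$ be the mean number of $k$-mers and $s_n$ the variance of the number of covered sites. Then $a_n=0$ for $n<k$, and

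$$a_n=1+\frac{2}{n-k+1}\sum_{j=0}^{n-k}a_j,\qquad n\ge k. \tag{2}$$

We use the classical asymptotics [15]

$$ka_n=\theta_k(n+k)-k+o(1),\qquad s_n\sim v_kn,\quad v_k>0, \tag{3}$$

where $\theta_k$ is the jamming coverage of the clean line. For $n\ge3k$ the segment can jam with $\lfloor n/k\rfloor$ particles or with one fewer. Hence $s_n\asymp n$ for $n\ge3k$.

A gap of length $r$ between defects has $r-1$ free sites. Its mean excess coverage,

$$f(r)=ka_{r-1}-\theta_kr,$$

is bounded by Eq. (3). We need two facts about its sign. The first is

$$f(k+1)>0\qquad\text{for }k\ge5. \tag{4}$$

Put $u_n=k(a_n+1)/(n+k)$. Equation (2) shows that, for $n\geq k$, $u_n$ is a convex combination of $u_{n-1}$ and $u_{n-k}$, with weight $2n/[(n-k+1)(n+k)]$ on the latter. Thus $\theta_k=\lim u_n$ is at most the largest of any $k$ consecutive terms. For $1\le t\le k$,

$$u_{2k-1+t}=\frac{2k(k+2t)}{(k+t)(3k-1+t)}.$$

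This is below $k/(k+1)$ exactly when $k^2-3k+t^2-5t>0$, which holds for $k\ge5$. So $f(k+1)=k-(k+1)\theta_k>0$. That regularly spaced defects can enhance coverage was noticed in Ref. [16].

The second fact holds for all $k\geq2$ and $0<p<1$:

$$\sum_{r\ge2}p^{r-1}f(r)\le-\theta_k\sum_{r\ge2}p^{r-1}. \tag{5}$$

Let $G(p)=k(1-p)^2\sum_{n\ge1}a_np^{n-1}$, so that $G(1^-)=\theta_k$. Equation (2) becomes $G'=p^{k-2}J$, where

$$J=k-BG,\qquad B(p)=p^{1-k}\Big(2\sum_{i=1}^{k-1}p^i-k+2\Big).$$

We have $p^kB'=(k-1)(k-2)-2\sum_{i=1}^{k-1}(k-1-i)p^i\ge0$. Therefore $J'+p^{k-2}BJ=-B'G\le0$. Since $J(1^-)=k(1-\theta_k)\ge0$, an integrating factor gives $J\ge0$, and hence $G\le\theta_k$. The left side of Eq. (5) equals $[pG-\theta_k]/(1-p)^2+\theta_k$, and the inequality follows.

### B. Locality in any dimension

For $D>1$ the fragments are replaced by dependence clusters [17]. Give each of the possible placements of a $k$-mer an independent uniform time in $[0,1]$. Trying the placements in order of time produces the RSA jammed state.

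Let $\mathcal A_x^+$ be the set of placements reachable from one containing the site $x$ by a chain of overlapping placements with increasing times. Define $\mathcal A_x^-$ likewise with decreasing times. These sets do not depend on the defects, and uniformly in $L$,

$$P(|\mathcal A_x^\pm|>m)\le Ce^{-cm}. \tag{6}$$

We prove this by level counting, as in Ref. [18]. Split $[0,1]$ into $g$ equal levels. At most $(eDk^2)^m$ connected sets of $m$ placements contain a given placement. Each has at least half its members on one level with probability at most $g2^mg^{-m/2}$. So for a large fixed $g$, with probability $1-Ce^{-m}$, no connected set of size at least $m$ that covers $x$ has this property.

On that event, grow $\mathcal A_x^\pm$ one level at a time from the $Dk$ placements containing $x$. The set stays connected, and each stage adds members of a single level. Its size after a stage is therefore at most the larger of $m$ and twice its previous size. This gives $|\mathcal A_x^\pm|\le2^g\max(m,Dk)$, which proves Eq. (6).

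The fate of a placement is determined by its own sites and by the fates of earlier overlapping placements. This has three consequences.

**(a)** Given the times, whether $x$ is covered depends only on the defects in the connected set $\mathcal S_x$ of sites belonging to $\mathcal A_x^-$.

**(b)** Adding a defect at $x$ affects only $\mathcal A_x^+$. So $F$ changes by at most a constant when one defect is added or removed.

**(c)** Resampling the time of a placement through $x$ affects only the old and the new $\mathcal A_x^+$. The Efron–Stein inequality [19] and Eq. (6) then give $\operatorname{Var}(M\mid\text{defects})\le CV$ for every defect configuration.

## III. Results

### A. Spatially correlated defects on the line

As in Ref. [6], the sites $1,\dots,L$ lie between hard walls. The defects are at $x_i=x_{i-1}+r_i$, with $x_0=0$ and independent integer steps $r_i\ge1$ of law $Q$. This law may depend on $L$.

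Put $T=L+1$, and let $\tau=N+1$ be the first $i$ with $x_i\ge T$. Define

$$w=Ef(r),\qquad m_p=E\min(r,T)^p,\qquad b=P(r>3k).$$

#### 1. Arbitrary distribution

The fragments have $\ell_i-1$ sites, where $\ell_i=\min(r_i,T-x_{i-1})$ for $i\le\tau$. Thus $F=\theta_kT+\sum_{i\le\tau}f(\ell_i)$. Since $\ell_i=r_i$ for $i<\tau$ and $f$ is bounded, Wald's second identity gives

$$\|F-\theta_kT-w\tau\|^2\le C\,E\tau\le CT. \tag{7}$$

The deposition noise is $E\sum_{i\le\tau}s_{\ell_i-1}\le CT$. To bound it below, let $n_*$ count the $i\le\tau$ with $r_i>3k$, so that $En_*=bE\tau$. The sum of those $\ell_i$ that exceed $3k$ is at least $T-3k(\tau-n_*+1)$, and also at least $3k(n_*-1)$. Averaging these two bounds with weights $b$ and $1-b$ shows that its mean is at least $bT-3k$.

For $L\ge6k/b$ the noise is therefore of order $L$. Equations (1) and (7) give

$$\operatorname{Var}M\asymp L+w^2\operatorname{Var}\tau. \tag{8}$$

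It remains to estimate $\operatorname{Var}\tau$ with no regularity assumption on $Q$. We show that, with an absolute constant $c$,

$$c\,\frac{T(m_2-m_1^2)}{m_1^3}-2\le\operatorname{Var}\tau\le\Big\|\tau-\frac T{m_1}\Big\|^2\le\frac{8Tm_2}{m_1^3}. \tag{9}$$

Replace $r_i$ by $X_i=\min(r_i,T)$, which leaves $\tau$ unchanged, and put $Y_j=X_1+\dots+X_j$. Wald's identity gives the known bound $T/m_1\le E\tau\le2T/m_1$ [10].

*Upper bound.* Write $m_1\tau-T=(Y_\tau-T)-(Y_\tau-m_1\tau)$. The square of the first bracket is at most $\sum_{i\le\tau}X_i^2$. By Wald's identities, both brackets have mean square at most $m_2E\tau$, and the upper bound follows. Since $m_2\le Tm_1$, we also get

$$\|\tau\|\le4T/m_1. \tag{10}$$

*Lower bound.* Take $j=\lceil E\tau\rceil$, so that $T/m_1\le j\le3T/m_1$. Put $y=\min(|Y_j-T|,T)$ and condition on $Y_j$.

- If $Y_j<T$, let $d=\lfloor y/(2m_1)\rfloor$. By Markov's inequality, the next $d$ steps sum to less than $y$ with probability at least $1/2$. Then $\tau>j+d$.
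- If $Y_j\ge T$, let $d=\lfloor j(Y_j-T)/(2Y_j)\rfloor$. By exchangeability, the last $d$ steps have conditional mean sum $dY_j/j\le(Y_j-T)/2$. So $Y_{j-d}\ge T$ with probability at least $1/2$. Then $\tau\le j-d$.

In both cases $|\tau-j|+1\ge y/(4m_1)$ with conditional probability at least $1/2$. Hence

$$2\operatorname{Var}\tau+4\ge Ey^2/(32m_1^2).$$

Let primes denote independent copies. We use $1-\cos u\le2\min(u^2,1)$ for all $u$, and $1-\cos u\ge u^2/3$ for $|u|\le1$. These give

$$4Ey^2\ge E\min\{(Y_j-Y_j')^2,T^2\}\ge\frac{T^2}{2}\Big[1-\Big(E\cos\frac{X-X'}{T}\Big)^{j}\Big]\ge\frac{T^2}{2}\Big[1-e^{-2j\operatorname{Var}X/(3T^2)}\Big].$$

The exponent is at most 2 in absolute value, because $\operatorname{Var}X\le m_1T$. So $Ey^2\ge j\operatorname{Var}X/36$, which proves Eq. (9).

The term $T/m_1\le T$ is absorbed by the first term of Eq. (8), and we arrive at the following statement.

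**Result 1.** *Let $b_0>0$. For every $Q$ with $P(r>3k)\ge b_0$ and every $L\ge6k/b_0$,*

$$\sigma^2\asymp\frac1L\left(1+w^2\,\frac{m_2}{m_1^3}\right), \tag{11}$$

*with constants depending only on $k$ and $b_0$. For a fixed $Q$ with $b>0$, the universal law $\sigma\asymp L^{-1/2}$ holds if and only if $w=0$ or $m_2/m_1^3$ stays bounded as $L\to\infty$.*

Some condition such as $b>0$ is needed, since short fragments can fill deterministically. Equation (11) proves the conjecture of Ref. [6] that steps of finite variance give $\nu=2$. For uniform steps on $[2,r_{\max}]$ one has $m_2/m_1^3\le2$, so $\nu=2$ for every cutoff $r_{\max}>3k$, however it grows with $L$.

#### 2. Power-law distribution

Now take $Q(r)\propto r^{-\alpha}$ on $2\le r\le L$, as in Ref. [6]. For $\alpha\le1$ and for $\alpha>3$ the ratio $m_2/m_1^3$ is bounded, so $\nu=2$.

For $\alpha>1$ put $Z=\zeta(\alpha)-1$, and let $P_\infty$ refer to the law $r^{-\alpha}/Z$ without cutoff. As $L\to\infty$, $w$ tends to its value $w_\alpha$ under $P_\infty$. The identity $r^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-rt}dt$ and Eq. (5) give

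$$w_\alpha\le-\theta_k<0.$$

The cutoff enters through an exact relation. Let $p_L=P_\infty(r>L)\sim L^{1-\alpha}/[(\alpha-1)Z]$. The event $x_n\le L$ already forces the first $n$ steps to be at most $L$, so

$$P(N\ge n)=(1-p_L)^{-n}P_\infty(N\ge n). \tag{12}$$

*The range $1<\alpha<2$.* Put $\beta=\alpha-1$. By Feller's theorem [8], under $P_\infty$ the variable $p_LN$ converges in law to a Mittag-Leffler variable $\Lambda$, with

$$\chi(s)=Ee^{s\Lambda}=\sum_{n\ge0}\frac{s^n}{\Gamma(1-\beta)^n\,\Gamma(1+n\beta)}.$$

By Eq. (12), with the cutoff $p_LN$ converges instead to a variable $U$ with

$$P(U>x)=e^xP(\Lambda>x). \tag{13}$$

Its moments converge too. Indeed, $P(\tau>n+n')\le P(\tau>n)P(\tau>n')$, so $\tau$ has uniformly exponential tails on the scale $T/m_1\asymp1/p_L$. Integrating Eq. (13) gives $EU=\chi(1)-1$ and

$$\operatorname{Var}U=1+2\chi'(1)-\chi(1)^2>0.$$

Equation (7) then yields $\operatorname{Var}F\sim w_\alpha^2p_L^{-2}\operatorname{Var}U$. Since $E\tau=o(L)$, Eq. (3) shows that the deposition noise is asymptotic to $v_kL$.

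*The range $2\le\alpha\le3$.* Let $m(t)$ and $v(t)$ be the mean and variance of $\min(r,t)$, and put $R_i=T-x_{i-1}$. Since $\sum_{i\le\tau}\ell_i=T$,

$$m_1\tau=T+\Delta-\Xi,\qquad\Xi=\sum_{i\le\tau}[\ell_i-m(R_i)],\qquad\Delta=\sum_{i\le\tau}[m_1-m(R_i)].$$

Here $\Xi$ is a stopped martingale, so $\|\Xi\|^2=E\sum_{i\le\tau}v(R_i)$.

Apply Eq. (9) with $T$ replaced by $xL$, for fixed $0<x\le1$. It shows that the mean number of defects below $xL$ is asymptotic to $xL/m_1$. For $\alpha<3$, direct summation gives, uniformly in $x\in[0,1]$,

$$\frac{Z\,v(xL)}{L^{3-\alpha}}\to\frac{2x^{3-\alpha}}{(\alpha-1)(3-\alpha)}-\frac{x^2}{\alpha-1}.$$

Integrating over $x$, we find

$$\|\Xi\|^2\sim\frac{B_\alpha L^{4-\alpha}}{Zm_1},\qquad B_\alpha=\frac{6-\alpha}{3(3-\alpha)(4-\alpha)}.$$

For $\alpha=3$, the ratio $Zv(xL)/\ln L$ is bounded and tends to 1 uniformly away from $x=0$. So $\|\Xi\|^2\sim L\ln L/(Zm_1)$.

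To control $\Delta$, note that the number of $i$ with $2^l\le R_i<2^{l+1}$ is dominated by the first-passage time of the level $2^l$. Equation (10) gives

$$\|\Delta\|\le4\sum_{2^l\le T}2^l\,\frac{m_1-m(2^l)}{m(2^l)}.$$

For $\alpha>2$ we have $m_1-m(t)\le Ct^{2-\alpha}$, so $\|\Delta\|=O(L^{3-\alpha}\ln L)$. For $\alpha=2$ we have $m_1-m(t)\le C\ln(2T/t)$ and $m(t)\ge c\ln(2t)$, so $\|\Delta\|=O(L/\ln L)$.

In both cases $\|\Delta\|=o(\|\Xi\|)$. Hence $\operatorname{Var}\tau\sim\|\Xi\|^2/m_1^2\gg L$, and $\operatorname{Var}M\sim w_\alpha^2\operatorname{Var}\tau$. Finally, $m_1\sim(\ln L)/Z$ for $\alpha=2$, and $m_1\to\mu=[\zeta(\alpha-1)-1]/Z$ for $\alpha>2$.

**Result 2.** *For every $k\ge2$, one has $\sigma^2\asymp1/L$ if $\alpha\le1$ or $\alpha>3$. Otherwise*

$$\sigma^2\sim\begin{cases}v_kL^{-1}+w_\alpha^2(\alpha-1)^2Z^2\,(\operatorname{Var}U)\,L^{2\alpha-4},&1<\alpha<2,\\[2pt]\tfrac23\,w_\alpha^2Z^2\,(\ln L)^{-3},&\alpha=2,\\[2pt]w_\alpha^2B_\alpha Z^{-1}\mu^{-3}\,L^{2-\alpha},&2<\alpha<3,\\[2pt]w_\alpha^2Z^{-1}\mu^{-3}\,L^{-1}\ln L,&\alpha=3.\end{cases} \tag{14}$$

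*Consequently,*

$$\frac1\nu=\begin{cases}1/2,&\alpha\le3/2\ \text{ or }\ \alpha\ge3,\\2-\alpha,&3/2\le\alpha\le2,\\(\alpha-2)/2,&2\le\alpha\le3.\end{cases} \tag{15}$$

This accounts for the values $\nu=2$ measured in Ref. [6] at $\alpha=1.5$ and $\alpha>4$. It also shows that the maximum seen at $\alpha=2$ is a divergence, where $\sigma$ decays only logarithmically.

The limit laws follow as well, because $\|M-\theta_kL-wN\|=O(\sqrt L)$.

- For $3/2<\alpha<2$, the variable $p_L(M-\theta_kL)$ converges to $w_\alpha U$. This law has moments of all orders and is not Lévy stable.
- For $2<\alpha<3$, the prefactor in Eq. (12) tends to 1 for $n\le L$, and $L(w-w_\alpha)\to0$. Feller's stable limit for $(N-L/\mu)/L^{1/(\alpha-1)}$ [8] therefore passes to $[M-(\theta_k+w_\alpha/\mu)L]/L^{1/(\alpha-1)}$. As for renewal counts [9], the typical fluctuation is then much smaller than the standard deviation.

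The converse proposed in Ref. [6] fails in two ways. First, for $\alpha\le3/2$ the steps violate the CLT hypotheses and yet $\nu=2$. Second, let $k\ge5$ and mix the law $P_\infty$ with an atom at $r=k+1$ of weight $|w_\alpha|/(|w_\alpha|+f(k+1))$, which is possible by Eq. (4). Then $w=0$, so $\sigma\asymp L^{-1/2}$ for every $\alpha>1$. By Eq. (9), the defect density of this substrate is nevertheless anomalous for $3/2<\alpha\le3$.

### B. Spatially correlated defects in $D$ dimensions

Following Ref. [5], we take a periodic lattice and generate Gaussian heights $\phi_x$ by Fourier filtering [20]. The $\lfloor\theta_0V\rfloor$ lowest sites are declared defects, where $0<\theta_0<1$.

The spectrum $S(q)$ is a fixed even function on $[-\pi,\pi]^D$, sampled at the nonzero wave vectors of the lattice. It is continuous for $q\ne0$, has average 1, and satisfies

$$S(q)\ge\lambda>0,\qquad S(q)\sim A|q|^{\gamma-D}\quad(q\to0),\qquad0<\gamma<D.$$

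The infinite-lattice spectrum of the covariance $(1+r^2)^{-\gamma/2}$ used in Ref. [5] is of this type.

The uniform mode does not affect the ranking of the heights. We may therefore write $\phi=\psi+\sqrt\lambda\,\xi$, with $\xi$ independent standard Gaussian white noise and

$$\psi_x=V^{-1/2}\sum_{q\ne0}\sqrt{S_q}\,z_qe^{iq\cdot x},\qquad S_q=S(q)-\lambda.$$

The $z_q$ are standard complex Gaussians, independent apart from $z_{-q}=\bar z_q$, and real when $q\equiv-q$. Let $K(x)=E\psi_0\psi_x$, and define

$$\Omega=\sum_{q\ne0}S_q(|z_q|^2-1),\qquad W=\sum_{q\ne0}S_q^2=\tfrac12\operatorname{Var}\Omega.$$

With $\omega_D$ the area of the unit sphere in $\mathbb R^D$, we have $W\asymp V$ for $\gamma>D/2$, and

$$W\sim\begin{cases}A^2(L/2\pi)^{2D-2\gamma}\sum_{j\in\mathbb Z^D\setminus0}|j|^{2\gamma-2D},&\gamma<D/2,\\[2pt]A^2(2\pi)^{-D}\omega_DV\ln L,&\gamma=D/2.\end{cases} \tag{16}$$

#### 1. Mean coverage

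We first use a deterministic threshold $h$, with $x$ defective if $\phi_x\le h$. Write $F(h)$ and $N(h)$ for the resulting random variables, and put $\Theta_L(h)=EF(h)/V$ and $\rho_L(h)=EN(h)/V$.

The heights on any fixed finite set converge to a nondegenerate Gaussian vector. Thus $\rho_L$ and its derivatives converge to the standard normal distribution function $\Phi$ and its derivatives. By (a) and Eq. (6), $\Theta_L(h)$ converges to a limit $\Theta(h)>0$.

Given $\psi$ and the times, the probability that the origin is covered is the integral of an indicator against $|\mathcal S_0|$ Gaussian densities of variance $\lambda$. It extends to an entire function of $h$, bounded in modulus by $\exp[|\mathcal S_0|(\operatorname{Im}h)^2/(2\lambda)]$.

By Eq. (6), the $\Theta_L$ are therefore analytic and uniformly bounded in a strip around the real axis. By Vitali's theorem, $\Theta$ is analytic, and all derivatives of $\Theta_L$ converge locally uniformly.

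Let $\theta(\theta_0)=\Theta(h_*)$, where $h_*=\Phi^{-1}(\theta_0)$. A covered site has a nondefective neighbor, and neighboring heights have correlation below 1. Hence $\theta(\theta_0)=o(1-\theta_0)$ as $\theta_0\to1$. Being positive, $\theta$ is not affine. So the analytic function

$$\kappa(\theta_0)=\tfrac12\Phi'(h_*)^2\,\frac{d^2\theta}{d\theta_0^2}=\frac12\left[\Theta''-\frac{\Theta'\Phi''}{\Phi'}\right]_{h=h_*} \tag{17}$$

has only isolated zeros in $(0,1)$.

#### 2. Fluctuations at a fixed threshold

Let $\tilde F(\psi)=E[F(h)\mid\psi]$. Given $\psi$, the defects are independent, so (b) and the Efron–Stein inequality give $\|F(h)-\tilde F\|^2\le CV$.

Given also the times, the probability that a site $u$ is covered is a multilinear function, with values in $[0,1]$, of the numbers $\Phi((h-\psi_x)/\sqrt\lambda)$ with $x\in\mathcal S_u$. Therefore, for $j\le3$,

$$|\partial_{x_1}\cdots\partial_{x_j}\tilde F|\le C\sum_uP(x_1,\dots,x_j\in\mathcal S_u). \tag{18}$$

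The right side is translation invariant, and its sum over $x_2,\dots,x_j$ is $CE|\mathcal S_0|^j$. By Eq. (6), this sum stays bounded even with an extra factor $|x_2-x_1|$.

Expand in Wiener chaos [21], $\tilde F=\sum_{j\ge0}I_j$, where

$$I_j=\frac1{j!}\sum_{x_1,\dots,x_j}E[\partial_{x_1}\cdots\partial_{x_j}\tilde F]\,{:}\psi_{x_1}\cdots\psi_{x_j}{:}$$

and the colons denote Wick products. By translation invariance, $I_1$ is a multiple of $\sum_x\psi_x=0$.

For the second term put $H(x)=E\,\partial_0\partial_x\tilde F$, with Fourier transform $\hat H$. Then

$$I_2=\tfrac12\sum_{q\ne0}\hat H(q)S_q(|z_q|^2-1).$$

Since $\tilde F$ depends only on $\psi-h$, we have $\hat H(0)=\Theta_L''(h)$. Equation (18) gives $|\hat H|\le C$ and $|\hat H(q)-\hat H(0)|\le C|q|$. Thus $\|I_2\|^2\le CW$.

If $\gamma\le D/2$, then $W\gg V$ and $W$ is carried by arbitrarily small $q$. In that case $\|I_2-\frac12\Theta_L''(h)\Omega\|^2=o(W)$.

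For the remaining terms, let $t$ be the tensor of third derivatives of $\tilde F$. The standard identity [21]

$$\sum_jj(j-1)(j-2)\|I_j\|^2=E\sum_{\mathbf x,\mathbf y}t_{\mathbf x}t_{\mathbf y}\prod_{i=1}^3K(x_i-y_i)$$

bounds $\sum_{j\ge3}\|I_j\|^2$. The double sum is the square of a seminorm of $t$. Split $t$ according to the offsets $x_2-x_1$ and $x_3-x_1$. Each piece has squared seminorm at most $V\sum_x|K(x)|^3$ times the square of the bound (18). The triangle inequality, followed by the Hausdorff–Young inequality, gives

$$\sum_{j\ge3}\|I_j\|^2\le CV\sum_x|K(x)|^3\le CV\Big(\frac1V\sum_{q\ne0}S_q^{3/2}\Big)^2.$$

This is $O(V)$ for $\gamma>D/3$. Otherwise it is $O(L^{2D-3\gamma}\ln^2L)=o(W)$.

The same argument applies to $N(h)$, with $\mathcal S_u=\{u\}$. For $\gamma>D/2$, both $F(h)$ and $N(h)$ therefore have variance $O(V)$. For $\gamma\le D/2$,

$$\begin{aligned}F(h)&=V\Theta_L(h)+\tfrac12\Theta''(h)\,\Omega+o(\sqrt W),\\N(h)&=V\rho_L(h)+\tfrac12\Phi''(h)\,\Omega+o(\sqrt W),\end{aligned} \tag{19}$$

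where the errors are in root mean square, uniformly for bounded $h$.

#### 3. Fluctuations at a fixed defect density

The actual threshold is the random height $\hat h$ of rank $\lfloor\theta_0V\rfloor$. Choose $h_L$ with $\rho_L(h_L)=\theta_0$, so that $h_L\to h_*$. Defect sets at different thresholds are nested, so (b) gives

$$|F(h)-F(h')|\le C|N(h)-N(h')|. \tag{20}$$

For $\gamma>D/2$, this yields $\|F(\hat h)-F(h_L)\|=O(\sqrt V)$. Together with (c), it gives $\operatorname{Var}M\le CV$.

A matching lower bound holds for every $\gamma$. Consider straight segments of $3k$ sites with heights above $h_*+1$, all of whose neighbors have heights below $h_*-1$. Their mean number is at least $cV$. Since $\operatorname{Var}N(h)=o(V^2)$, we have $\hat h\to h_*$ in probability. With probability tending to one, all these segments are thus isolated fragments. Each adds $s_{3k}>0$ to the conditional variance in Eq. (1), so $\operatorname{Var}M\ge cV$.

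Now let $\gamma\le D/2$ and $\varepsilon=\sqrt W/V\to0$. For each fixed $s$, Eq. (19) gives, in probability and with derivatives taken at $h_*$,

$$\begin{aligned}\frac{N(h_L+s\varepsilon)-V\theta_0}{\sqrt W}&=s\Phi'+\frac{\Phi''\Omega}{2\sqrt W}+o(1),\\\frac{F(h_L+s\varepsilon)-V\Theta_L(h_L)}{\sqrt W}&=s\Theta'+\frac{\Theta''\Omega}{2\sqrt W}+o(1).\end{aligned}$$

Both relations hold uniformly for bounded $s$. To see this, apply them on a finite grid of mesh $\delta$. Between grid points, the monotonicity of $N$ and Eq. (20) limit the variation of both left sides to $C\delta+o(1)$.

Write $\hat h=h_L+\hat s\varepsilon$. The first relation and monotonicity show that $\hat s$ is bounded in probability, and then that

$$\hat s=-\frac{\Phi''\Omega}{2\Phi'\sqrt W}+o(1).$$

Substituting this into the second relation and using Eq. (17), we obtain $F(\hat h)-V\Theta_L(h_L)=\kappa\Omega+o(\sqrt W)$ in probability.

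The error is small in mean square too. By Eq. (20),

$$|F(\hat h)-V\Theta_L(h_L)|\le|F(h_L)-V\Theta_L(h_L)|+C|N(h_L)-V\theta_0|+C.$$

The square of the right side, divided by $W$, is uniformly integrable by Eq. (19) and the bound $E\Omega^4\le CW^2$. The deposition noise is $O(V)=o(W)$, so

$$\|M-EM-\kappa\Omega\|^2=o(W). \tag{21}$$

Finally, $\Omega$ is a sum of independent terms. For $\gamma<D/2$, the rescaled sum converges term by term, with uniformly small tails in mean square. For $\gamma=D/2$, we have $\max_qS_q^2/W\to0$, and Lyapunov's CLT applies.

**Result 3.** *Let $D\ge1$, $k\ge2$ and $0<\theta_0<1$. If $\gamma>D/2$, then $\sigma^2\asymp L^{-D}$. If $\gamma\le D/2$, then at every density except the isolated zeros of $\kappa$, one has $\sigma^2\sim2\kappa^2W/V^2$, with $W$ given by Eq. (16). Hence*

$$\frac1\nu=\min\left(\gamma,\frac D2\right). \tag{22}$$

*At $\gamma=D/2$, $\sigma^2\asymp L^{-D}\ln L$ and the limit law is Gaussian. For $\gamma<D/2$,*

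$$L^\gamma\,\frac{M-EM}{V}\ \longrightarrow\ \kappa A(2\pi)^{\gamma-D}\sum_{j\in\mathbb Z^D\setminus0}|j|^{\gamma-D}\,(|z_j|^2-1) \tag{23}$$

*in distribution.*

The limit (23) has moments of all orders and a nonzero third cumulant, so it is neither Gaussian nor Lévy stable. Its origin is simple. Long waves move defects from one region to another without changing their number. The linear effect on the coverage cancels, and the curvature $d^2\theta/d\theta_0^2$ remains.

On the square lattice, Eq. (22) gives $\nu=1/\gamma$ for $\gamma<1$ and $\nu=1$ for $\gamma\geq1$. This agrees with the threshold $\gamma\approx1$ and the non-Gaussian distribution reported in Ref. [5]. Asymptotically, however, there is no constant offset, and the density affects only the amplitude. We interpret the fitted exponents of Ref. [5] as a crossover between the $L^{-2}$ and $L^{-2\gamma}$ contributions to $\sigma^2$.

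## IV. Conclusions

We have derived the fluctuation exponent of the jamming coverage in the two models where correlated defects were seen to break universality. On the line, Eq. (11) gives the exact condition for $\nu=2$. For power-law gaps the condition fails precisely when $3/2<\alpha\le3$, and a Lévy stable law describes only part of this range. In $D$ dimensions at fixed defect number, universality breaks at $\gamma=D/2$ through the quadratic response of the coverage.

Fluctuations of the total defect density are therefore neither necessary nor sufficient for an anomalous exponent.

Two questions remain. At a zero of $\kappa$, if one exists, we have shown for $\gamma\leq D/2$ only that $cL^{-D}\le\sigma^2=o(W/V^2)$. We have also not treated filters computed from a covariance truncated to the finite lattice, which need not satisfy $S\ge\lambda$.
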